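\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\detour}{detour}
\DeclareMathOperator{\slack}{slack}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SPL}{\mathrm{OPT}_{\mathrm{split}}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{The Integrality Ratio of Capacitated Vehicle Routing\\ Is at Most Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the standard two-index linear programming relaxation of capacitated vehicle routing
has integrality ratio at most $3$ in every metric space.
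For unit demands and for splittable demands we prove the bound $\frac52-\frac1{111}$.
The previous bounds came from classical tour partitioning and were $\frac72$ and $\frac52$,
up to the minute gain known for the traveling salesman problem.
This answers a question of Blauth, Traub, and Vygen.
\end{abstract}

\section{Introduction}

In \textsc{Capacitated Vehicle Routing}, vehicles of capacity $1$ leave a depot $s$, serve a set $V$ of customers
with demands $d(v)\in[0,1]$, and return to the depot. We want to minimize the total distance traveled
with respect to a metric $c$. The basic linear programming relaxation has one variable for each edge of the
complete graph on $V\cup\{s\}$:
\begin{equation}\label{eq:lp}
\begin{aligned}
\min\quad c(x)&:=\textstyle\sum_e c(e)x_e\\
\text{s.t.}\quad x(\delta(A))&\ge 2d(A) &&(A\subseteq V)\\
x(\delta(A))&\ge 2 &&(\emptyset\ne A\subseteq V)\\
x(\delta(v))&=2 &&(v\in V)\\
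x&\ge 0.
\end{aligned}
\end{equation}
Here $\delta(A)$ is the set of edges with exactly one endpoint in $A$. We write $\LP$ for the value of \eqref{eq:lp}.
This relaxation is the starting point of branch-and-cut algorithms, and it plays the role that the subtour relaxation
plays for the traveling salesman problem.

Tour partitioning \cite{AG,HR} shows that the integrality ratio of \eqref{eq:lp} is at most $\beta+2$,
and at most $\beta+1$ for unit or splittable demands, where $\beta$ is the integrality ratio of the subtour relaxation.
Wolsey's bound $\beta\le\frac32$ \cite{Wolsey} has been improved only by a minute constant \cite{KKO}.
When Blauth, Traub, and Vygen \cite{BTV} gave the first approximation algorithm that beats tour partitioning,
they asked whether the bound on the integrality ratio can be improved too.
They left this open even for the stronger relaxation with the constraints $x(\delta(A))\ge2\lceil d(A)\rceil$.
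Much better approximation algorithms have been found since, but to our knowledge none of them has given
a better bound relative to \eqref{eq:lp}. We answer the question for all three variants of the problem.

\begin{theorem}\label{thm:general}
Every instance of \textsc{Capacitated Vehicle Routing} has a solution of cost at most $3\cdot\LP$.
\end{theorem}

\begin{theorem}\label{thm:split}
Every instance of \textsc{Unit-Demand} or \textsc{Splittable Capacitated Vehicle Routing}
has a solution of cost at most $(\frac52-\frac1{111})\cdot\LP$.
\end{theorem}

Since $\beta\ge\frac43$, Theorem~\ref{thm:general} is stronger than what the bound $\beta+2$ could yield
from any progress on the traveling salesman problem.
Both bounds carry over to every stronger relaxation, including the one with rounded capacity constraints.
The proofs give randomized polynomial-time algorithms that meet the bounds in expectation.
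We do not determine the integrality ratios exactly; the best lower bound we know is $2$.
Nor do we improve the best approximation ratios relative to an optimum integral solution.

\subsection{Outline}

The capacity constraints of \eqref{eq:lp} say that $x$ supports a flow from the depot that delivers $2d(v)$ units
to each customer $v$. The subtour constraints say that $x$ supports a spanning tree.
Tour partitioning pays for these two structures separately. We round them together.
The result is a random family of paths that start at the depot, visit all customers,
and end at $v$ exactly $2d(v)$ times in expectation.
Moreover, we may prescribe the distribution of the endpoint of each individual path.

For general demands, we join the paths in pairs by a matching on their endpoints.
A tour can be partitioned so that one designated customer of large demand receives a discount.
Such customers are often endpoints, so they are spread over many tours, and the discounts suffice to give the ratio $3$.

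For splittable demands, the difficulty is that we do not control how much demand lies on a path.
We therefore look at the demand that lies beyond an edge on its path, modulo $1$.
If this residue is usually far from $0$ and $\frac12$, then rounding the number of depot visits down saves a constant fraction.
Otherwise the demand can be grouped cheaply into parcels of size $\frac12$.
We then round $x$ a second time, now sending one path to each parcel.
The proof averages the costs of four solutions, so no explicit case distinction is needed.

\subsection{Formal problem description}

An instance consists of a nonempty finite set $V$, a depot $s\notin V$, a semi-metric $c$ on $V\cup\{s\}$,
and demands $d:V\to[0,1]$. A \emph{tour} is a closed walk through $s$.
A solution is a family of tours with an assignment of every customer to a tour that visits it,
such that no tour is assigned a demand of more than $1$. Its cost is the total length of the tours.
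In the \textsc{Unit-Demand} variant, all demands equal $\frac1k$ for a positive integer $k$.
In the \textsc{Splittable} variant, every customer must be visited, and its demand may be divided among the tours that visit it.
(A splittable demand above $1$ is represented by several customers at the same location.)
We denote the optimum costs by $\OPT$ and $\SPL$.
The \emph{height} of a vertex $v$ is $h(v):=c(s,v)$.

\subsection{Related work}

Blauth, Traub, and Vygen \cite{BTV} improved the approximation ratios $\frac72$ and $\frac52$ by small constants.
They used that the customers are clustered whenever $\sum_v2d(v)h(v)$ is close to $\OPT$,
and they showed that this fails if $\OPT$ is replaced by $\LP$.
Friggstad, Mousavi, Rahgoshay, and Salavatipour \cite{FMRS} obtained the ratio $3.194$ for general demands
from a configuration LP and a refinement of tour partitioning, the $\delta$-tank lemma.
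Our Lemma~\ref{lem:mark} is a variant of that lemma.

Recently, Zhao and Xiao \cite{ZX} used weighted matroid parity to compute a traveling salesman tour of length at most
$2\cdot\OPT-\sum_v2d(v)h(v)$. This gives a $2$-approximation for unit and splittable demands.
Building on it, Wang \cite{Wang} obtained a $\frac52$-approximation for general demands.
The inequality of Zhao and Xiao becomes false if $\OPT$ is replaced by $\LP$ (see Section~\ref{sec:lower}).
In Section~\ref{sec:cover} we use their pair of graphic matroids on two copies of each customer.
We drop the parity condition, add a partition matroid, and show that a solution of \eqref{eq:lp} yields a point
in the resulting matroid intersection polytope.

The plan of sending paths to target groups and matching their endpoints is from \cite{BTV},
although our groups are fractional and may overlap.
Measuring a path by its detour goes back to \cite{Blum}; LP relaxations for this measure were developed in \cite{FS}.
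The way we form groups in Section~\ref{sec:second} resembles the rounding of Shmoys and Tardos \cite{ST}.

\subsection{Review of tour partitioning}\label{sec:review}

Let $P=(v_0,\dots,v_m)$ be a walk with $v_0=s$ that has to deliver an amount $a_i\ge0$ at $v_i$ for $i=1,\dots,m$.
We measure these amounts from the far end of the walk.
For a \emph{position} $q>0$, let $v_P(q):=v_i$, where $i$ is the largest index with $a_i+\dots+a_m\ge q$.
If there is no such index, let $v_P(q):=s$.

To \emph{cut $P$ at $q$} means to insert a round trip from $v_P(q)$ to the depot, at cost $2h(v_P(q))$.
If demands are splittable, cuts at $q_1<q_2<\cdots$ divide $P$ into pieces that deliver the amounts at the positions
$(0,q_1]$, $(q_1,q_2]$, and so on. The first of these pieces leads from $s$ to $v_m$, and all others are tours.

\begin{lemma}[\cite{HR}]\label{lem:cut}
For every $\pi>0$, the walk $P$ can be cut into pieces that deliver at most $\pi$ each,
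at an additional cost of at most $\frac2\pi\sum_i a_ih(v_i)$.
\end{lemma}

\begin{proof}
Choose $\theta\in(0,\pi]$ uniformly and cut at $\theta,\theta+\pi,\theta+2\pi,\dots$.
The expected cost is $\frac2\pi\int_0^\infty h(v_P(q))\,dq=\frac2\pi\sum_ia_ih(v_i)$.
\end{proof}

\section{Overview of the rounding}\label{sec:overview}

Fix an optimum solution $x$ of \eqref{eq:lp} and let $L:=c(x)$.
We first increase the demands as far as $x$ allows.

\begin{proposition}\label{prop:tight}
There is a function $d':V\to[0,1]$ with $d'\ge d$ and $2d'(V)=x(\delta(s))$
such that $x(\delta(A))\ge2d'(A)$ for all $A\subseteq V$.
\end{proposition}

\begin{proof}
Increase the demands one after another, each as far as the inequalities permit.
Afterwards every customer belongs to a set whose inequality is tight.
The function $A\mapsto x(\delta(A))-2d'(A)$ is nonnegative and submodular, so the union of tight sets is tight.
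Hence $V$ is tight. Finally, $2d'(v)\le x(\delta(v))=2$ for all $v\in V$.
\end{proof}

A solution for $d'$ is also a solution for $d$. So from now on we assume $2d(V)=x(\delta(s))$, and we define
\[
R:=\sum_{v\in V}2d(v)h(v)\qquad\text{and}\qquad\Delta:=L-R.
\]

\begin{definition}
A system of \emph{target groups} consists of vectors $z_1,\dots,z_k\in\mathbb{R}_{\ge0}^V$ with
$z_i(V)\le1$ for all $i$ and $\sum_iz_i=2d$.
A \emph{path cover} for this system consists of paths $P_1,\dots,P_k$ that start at $s$ and together visit all customers.
The paths need not be disjoint, and a path may be \emph{trivial}, i.e., consist of $s$ only.
We denote the last vertex of a path $P$ by $t(P)$.
\end{definition}

The following rounding theorem is the basis of both main results. We prove it in Section~\ref{sec:cover}.

\begin{theorem}\label{thm:cover}
For every system of target groups there is a probability distribution on path covers such that
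$\Prob[t(P_i)=v]=z_i(v)$ for all $i$ and all $v\in V$, and
\begin{equation}\label{eq:cover}
\Ex\sum_i\bigl(c(P_i)+h(t(P_i))\bigr)\ \le\ 2L.
\end{equation}
Such a distribution can be computed in polynomial time.
\end{theorem}

Because $\sum_iz_i=2d$, every such distribution satisfies
\begin{equation}\label{eq:consequences}
\Ex\sum_ih(t(P_i))=R,\qquad
\Ex\sum_ic(P_i)\le2L-R,\qquad
\Ex\sum_i\bigl(c(P_i)-h(t(P_i))\bigr)\le2\Delta.
\end{equation}
In particular, $\Delta\ge0$.

The \emph{singleton system} has two target groups for each customer $v$, both zero outside $v$.
The first has the value $\min\{1,2d(v)\}$ at $v$, and the second has the value $\max\{0,2d(v)-1\}$.
We call the path of the first group the \emph{primary path} of $v$. It is trivial or ends at $v$.

To turn paths into tours we use Wolsey's argument \cite{Wolsey}.

\begin{lemma}\label{lem:matching}
The paths of any path cover for the singleton system can be partitioned into pairs $\{P,P'\}$
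such that the distances $c(t(P),t(P'))$ sum to at most $\frac L2$.
\end{lemma}

\begin{proof}
The number of paths is even. Hence the set $T\subseteq V\cup\{s\}$ of vertices at which an odd number of paths end has even cardinality.
The vector $\frac x2$ has value at least $1$ on every cut, so it dominates a convex combination of $T$-joins \cite{EJ}.
By the triangle inequality, $T$ has a perfect matching of cost at most $\frac L2$.
Use each matching edge to pair two paths, and pair each remaining path with one that has the same endpoint.
\end{proof}

\section{Rounding for general demands}

In this section we derive Theorem~\ref{thm:general} from Theorem~\ref{thm:cover}.
Call a customer \emph{big} if its demand exceeds $\frac13$.

\subsection{Partitioning a tour with a marked customer}

As in \cite{FMRS}, we reserve a part of every vehicle for a customer on the border between two segments.
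There is one more segment than there are borders, so one reserve is free. We give it to a customer of our choice.

\begin{lemma}\label{lem:mark}
Let $Q$ be a tour on which at most one big customer is marked and every unmarked customer has demand at most $\frac12$.
Then the customers of $Q$ can be served, without splitting demands, at a cost of at most $c(Q)+\sum_v2\varphi(v)h(v)$,
where the sum is over the customers of $Q$ and
\[
\varphi(v):=\begin{cases}
\frac32d(v)&\text{if $v$ is not big,}\\
3d(v)-\frac12&\text{if $v$ is big and unmarked,}\\
3d(v)-1&\text{if $v$ is marked.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Shortcut $Q$ so that it visits each customer once.
Represent the customers by consecutive intervals on the real line, in the order of $Q$.
The interval of $v$ has length $d(v)-\frac13$ if $v$ is marked, and length $d(v)$ otherwise.
Let the \emph{center} be the midpoint of the marked interval, or the left end of the first interval if there is no mark.

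Place a grid of spacing $\frac23$ with a uniformly random offset. It divides the line into \emph{cells}.
All intervals have length at most $\frac23$.
So almost surely each of them contains at most one grid point, and neither the center nor an end of an interval is a grid point.
Of the two cells that meet at a grid point, the one on the side of the center is \emph{inner}, and the other is \emph{outer}.
We use one vehicle for each cell and assign the customers as follows.
\begin{itemize}\itemsep0pt
\item A customer whose interval lies inside a cell is assigned to that cell.
\item Suppose the interval of an unmarked customer contains a grid point. If the part in the inner cell has length at most $\frac13$,
the customer is assigned to the outer cell. Otherwise it gets a vehicle of its own.
\item If the interval of the marked customer contains a grid point, this customer gets a vehicle of its own.
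\end{itemize}
The cell that contains the center is outer at neither of its ends.
Its load is at most $\frac23$ plus the amount $\frac13$ by which the marked interval was shortened.
Every other cell is outer at one of its ends and is not assigned the marked customer.
Its load is at most $\frac23$ plus one inner part of length at most $\frac13$. So all loads are at most $1$.

Each vehicle serves consecutive customers of $Q$.
We need one additional depot visit next to each customer $v$ whose interval contains a grid point,
and a second one if $v$ has its own vehicle. Each of these visits costs at most $2h(v)$.
For unmarked $v$ their expected number is $\frac32d(v)+\frac32\max\{0,d(v)-\frac13\}$.
For marked $v$ it is $2\cdot\frac32(d(v)-\frac13)$. In both cases this is $\varphi(v)$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Sample a path cover for the singleton system by Theorem~\ref{thm:cover}.
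Pair its paths by Lemma~\ref{lem:matching}, and join the endpoints of each pair to form a tour.
By \eqref{eq:consequences}, the expected total length of these tours is at most $2L-R+\frac L2$.

For each tour, select one of its two paths by a fair coin.
If this is the primary path of a big customer $v$ and is not trivial, then mark $v$ and assign it to this tour.
Thus each big customer $v$ is marked with probability $\frac12\min\{1,2d(v)\}=\min\{\frac12,d(v)\}$.
Serve every unmarked customer $v$ of demand more than $\frac12$ by a separate round trip of cost $2h(v)$,
and set $\varphi(v):=1$ for these customers.
Assign each remaining customer to any tour that visits it.
Then shortcut every tour to its assigned customers and apply Lemma~\ref{lem:mark}.

We claim that $\Ex[\varphi(v)]\le\frac32d(v)$ for all $v\in V$. This is clear if $v$ is not big. Otherwise,
\begin{align*}
\Ex[\varphi(v)]&=3d(v)-\tfrac12-\tfrac12d(v)\ \le\ \tfrac32d(v)&&\text{if }\tfrac13<d(v)\le\tfrac12,\\
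\Ex[\varphi(v)]&=\tfrac12\,(3d(v)-1)+\tfrac12\ =\ \tfrac32d(v)&&\text{if }d(v)>\tfrac12.
\end{align*}
Therefore $\OPT\le2L-R+\frac L2+\frac32R=3L-\frac\Delta2\le3L$.
\end{proof}

\section{Rounding for splittable demands}\label{sec:four}

In this section we construct four random solutions and bound their expected costs.
We will combine the bounds in Section~\ref{sec:final}.

\subsection{The loads on a path cover}

Sample a path cover for the singleton system by Theorem~\ref{thm:cover}, and call it the \emph{first cover}.
Assign each customer, with its entire demand, to one path that visits it.
This defines $v_P(q)$ for every path $P$ of the first cover, as in Section~\ref{sec:review}.

For an edge $e=(v,w)$ of $P$, directed away from $s$, let the \emph{load} $\lambda(e)$ be the demand that $P$ delivers
after traversing $e$. Let
\[
g(e):=h(w)-h(v)\qquad\text{and}\qquad\detour(e):=c(e)-g(e).
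\]
The triangle inequality gives $c(e)\ge|g(e)|$, and hence
\begin{equation}\label{eq:fall}
\detour(e)\ \ge\ \max\{0,-2g(e)\}.
\end{equation}
The edge $e$ lies between $s$ and $v_P(q)$ if and only if $q\le\lambda(e)$. Thus
\begin{equation}\label{eq:height}
h(v_P(q))\ =\sum_{e\in E(P):\ q\le\lambda(e)}g(e)\qquad\text{for all }q>0.
\end{equation}

For a function $f$ of the load, we define
\[
I(f):=\Ex\sum_P\sum_{e\in E(P)}f(\lambda(e))\,g(e)
\qquad\text{and}\qquad
J(f):=\Ex\sum_P\sum_{e\in E(P)}f(\lambda(e))\detour(e),
\]
where $P$ ranges over the first cover. Both are linear in $f$.
Moreover, $J$ is monotone, but $I$ need not be, because $g(e)$ can be negative.
From \eqref{eq:consequences}, and from integrating \eqref{eq:height} over $q$, we obtain
\begin{equation}\label{eq:moments}
I(1)=R,\qquad I(\lambda)=\tfrac R2,\qquad J(1)\le2\Delta.
\end{equation}
Throughout, $u\in[0,1)$ and $r\in[0,\frac12)$ denote the following functions of the load $\lambda$:
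\[
u:=\lambda-\lfloor\lambda\rfloor\qquad\text{and}\qquad r:=\lambda-\tfrac12\lfloor2\lambda\rfloor.
\]

\subsection{Two solutions from the first cover}

\begin{lemma}\label{lem:one}
$\SPL\le2L+I(1-2u)$.
\end{lemma}

\begin{proof}
Close each path by an edge from its endpoint to the depot. By \eqref{eq:cover}, the expected total length is at most $2L$.
Cut each path at the positions $1,2,3,\dots$.
By \eqref{eq:height} and \eqref{eq:moments}, the expected cost of the cuts is
$2I(\lfloor\lambda\rfloor)=R-2I(u)=I(1-2u)$.
\end{proof}

For the second solution, define
\[
\sigma:=\begin{cases}
u&\text{if }u\le\frac1{10},\\
\frac18(1-2u)&\text{if }\frac1{10}\le u\le\frac9{10},\\
u-1&\text{if }u\ge\frac9{10}.
\end{cases}
\]

\begin{lemma}\label{lem:two}
$\SPL\le2L+\frac\Delta2+I(\frac12-2\sigma)$.
\end{lemma}

\begin{proof}
Pair the paths by Lemma~\ref{lem:matching} and join the endpoints of each pair.
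Choose $\theta$ uniformly from $[\frac1{10},\frac9{10}]$.
In each pair, cut one path at the positions $\theta+j$ and the other at the positions $1-\theta+j$, for $j=0,1,2,\dots$.
The vehicle that uses the joining edge delivers at most $\theta+(1-\theta)$, so the solution is feasible.

The variables $\theta$ and $1-\theta$ have the same distribution.
So on every path, the expected number of cut positions in $(0,\lambda]$ is
$\lfloor\lambda\rfloor+\Prob[\theta\le u]=\lambda-\sigma$.
By \eqref{eq:consequences}, \eqref{eq:height}, and \eqref{eq:moments}, the expected cost is at most
\[
2L-R+\tfrac L2+2I(\lambda-\sigma)\ =\ 2L+\tfrac\Delta2+I(\tfrac12-2\sigma).\qedhere
\]
\end{proof}

\subsection{Two solutions from a second cover}\label{sec:second}

Given the first cover, we define new target groups.
Let $P$ be a path of the first cover and $D_P$ the total demand assigned to it.
For $j=1,\dots,2\lceil D_P\rceil$ consider the \emph{window} $W_j:=(\frac{j-1}2,\frac j2]$.
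For $v\in V$, let $z_{P,j}(v)$ be twice the length of the interval $\{q\in W_j:v_P(q)=v\}$.
These vectors form a system of target groups.
Apply Theorem~\ref{thm:cover} to this system, and call the resulting paths $Q_{P,j}$ the \emph{second cover}.

After sampling the second cover, choose $q_{P,j}$ uniformly from $\{q\in W_j:v_P(q)=t(Q_{P,j})\}$.
We do this also if $Q_{P,j}$ is trivial, which happens with probability twice the length of $\{q\in W_j:v_P(q)=s\}$.
Then $Q_{P,j}$ ends at $v_P(q_{P,j})$, and
\begin{equation}\label{eq:uniform}
\text{conditioned on the first cover, $q_{P,j}$ is uniformly distributed in $W_j$.}
\end{equation}
We will not need any independence between different windows.

Let $b:=2\min\{u,1-u\}$.

\begin{lemma}\label{lem:three}
$\SPL\le2L+I(b)+J(b)$.
\end{lemma}

\begin{proof}
For each $P$ and $i=1,\dots,\lceil D_P\rceil$, join the endpoints of $Q_{P,2i-1}$ and $Q_{P,2i}$ by the subpath of $P$ between them.
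An edge of $P$ with load $\lambda$ belongs to this subpath if and only if $q_{P,2i-1}\le\lambda<q_{P,2i}$.
This requires $i-1<\lambda<i$.
By \eqref{eq:uniform}, the edge is therefore used with probability $2u$ if $u<\frac12$, and with probability $2(1-u)$ otherwise.
Since $c(e)=g(e)+\detour(e)$, the expected length of all joining subpaths is $I(b)+J(b)$.

The resulting tours visit all customers.
Assign each customer to one of them and apply Lemma~\ref{lem:cut} with $\pi=1$, at cost at most $R$.
The second cover itself has expected length at most $2L-R$.
\end{proof}

In the last solution, the vehicles leave the depot along the second cover and return along the first.
Let $\tau$ be uniformly distributed in $(0,\frac18]$, independently of everything else, and define
\[
\mu:=4\,\Ex_\tau[\min\{\lambda,\tau\}]\qquad\text{and}\qquad\kappa:=2(1-2r)\min\{1,8r\}.
\]
Note that $0\le\mu\le\frac14$, and $\mu=\frac14$ whenever $\lambda\ge\frac18$.

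\begin{lemma}\label{lem:four}
$\SPL\le2L+I(\mu+\kappa)+J(2)$.
\end{lemma}

\begin{proof}
Let $p_j:=\frac{j-1}2+\tau$. For each path $P$ of the first cover, call the demand at the positions $(p_j,p_{j+1}]$
the $j$-th \emph{parcel} of $P$, for $j=1,\dots,2\lceil D_P\rceil$.
Call the demand at the positions $(0,\tau]$ \emph{leftover}. Together these comprise all demand.

We extend $Q_{P,j}$ to a tour by a \emph{return walk} with three legs.
The first leg follows $P$ from $v_P(q_{P,j})$ to $v_P(p_j)$.
The second leg follows $P$ from there to $v_P(p_{j+1})$ and delivers the $j$-th parcel.
The third leg goes directly to $s$.
Next, assign the leftover demand of each customer to a path of the second cover that visits this customer,
and apply Lemma~\ref{lem:cut} with $\pi=\frac12$ to the paths of the second cover.
Now every vehicle carries at most one parcel and at most $\frac12$ of leftover demand, so the solution is feasible.

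By \eqref{eq:height}, the cuts cost at most
\[
4\sum_P\int_0^\tau h(v_P(q))\,dq\ =\ 4\sum_P\sum_{e\in E(P)}\min\{\lambda(e),\tau\}\,g(e),
\]
and the expectation of this is $I(\mu)$.

It remains to bound the length of the return walks.
While following the first two legs, consider the distance traveled plus the current height.
Traversing an edge $e$ of $P$ towards $s$ increases this sum by $\detour(e)$.
Traversing it away from $s$ increases the sum by $\detour(e)+2g(e)$.
Initially the sum is $h(t(Q_{P,j}))$, and after the second leg it is the length of the entire return walk.

An edge of $P$ with load $\lambda$ can belong to the first leg for index $j$ only if $\lambda\in W_j$,
and to the second leg only if $p_j\le\lambda<p_{j+1}$.
So it is traversed at most twice in total, and the detours contribute at most $J(2)$ in expectation.
The edge is traversed away from $s$ only on a first leg, and this happens exactly if $p_j\le\lambda<q_{P,j}$ for some $j$.
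By \eqref{eq:uniform}, this has probability $\Prob[\tau\le r]\cdot(1-2r)=\frac\kappa2$.
Hence the terms $2g(e)$ contribute $I(\kappa)$ in expectation.
Finally, $\Ex\sum_{P,j}\bigl(c(Q_{P,j})+h(t(Q_{P,j}))\bigr)\le2L$ by \eqref{eq:cover}.
\end{proof}

\section{Constructing path covers (Proof of Theorem~\ref{thm:cover})}\label{sec:cover}

Let $z_1,\dots,z_k$ be a system of target groups and $z:=\sum_iz_i=2d$.
Recall that $z(V)=x(\delta(s))$ and that $z(A)\le x(\delta(A))$ for all $A\subseteq V$.
In particular $z(v)\le2$ for all $v\in V$. We write $x(s,A):=\sum_{v\in A}x_{\{s,v\}}$.

\subsection{Two matroids}

Let $U$ contain two copies of each customer, and let $s'$ be a new vertex.
We define a multigraph on $U\cup\{s,s'\}$ with edge weights $y\ge0$. It has three kinds of edges.
\begin{itemize}\itemsep0pt
\item \emph{Internal edges.} For distinct $v,w\in V$, each copy of $v$ is joined to each copy of $w$ with weight $\frac14x_{\{v,w\}}$.
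The two copies of $v$ are joined to each other with weight $1-\frac12z(v)$.
\item \emph{Source edges.} Each copy of $v$ is joined to $s$ with weight $\frac12x_{\{s,v\}}$.
\item \emph{Sink edges.} For every $i$, each copy of $v$ is joined to $s'$ by an edge with label $i$ and weight $\frac12z_i(v)$.
\end{itemize}
Internal edges and source edges inherit their cost from $c$, and sink edges cost nothing. Then $c(y)=c(x)=L$.

An edge set is independent in the matroid $M_1$ if its internal edges and source edges form a forest
and its sink edges have distinct labels.
It is independent in $M_2$ if its internal edges and sink edges form a forest.
So $M_1$ is the direct sum of a graphic matroid and a partition matroid,
and $M_2$ is the direct sum of a graphic matroid and a free matroid.

\begin{lemma}\label{lem:polytope}
The vector $y$ belongs to the independent set polytopes of both $M_1$ and $M_2$.
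\end{lemma}

\begin{proof}
The edges with label $i$ have total weight $z_i(V)\le1$. It remains to check the two graphic matroids.
A nonnegative vector belongs to the forest polytope if and only if, for every nonempty vertex set $S$,
the edges inside $S$ have total weight at most $|S|-1$ \cite{Edmonds}.

Let $\emptyset\ne S\subseteq U$, and let $\slack(S)$ be $|S|$ minus the weight of the internal edges inside $S$.
Let $A$ be the set of customers with both copies in $S$, and $B$ the set of those with at least one copy in $S$.
The forest constraints for $S$, $S\cup\{s'\}$, and $S\cup\{s\}$ together say
\begin{equation}\label{eq:goal}
\slack(S)\ \ge\ \max\Bigl\{1,\ \tfrac12\bigl(z(A)+z(B)\bigr),\ \tfrac12\bigl(x(s,A)+x(s,B)\bigr)\Bigr\}.
\end{equation}

For distinct $v,w\in B$, the edges inside $S$ between copies of $v$ and $w$ have weight $x_{\{v,w\}}$ if $v,w\in A$,
and at most $\frac12x_{\{v,w\}}$ otherwise.
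By the degree constraints of \eqref{eq:lp}, the edges inside a set $X\subseteq V$ have $x$-value $|X|-\frac12x(\delta(X))$.
Hence the edges inside $S$ between copies of distinct customers have weight at most
$\frac12(|A|+|B|)-\frac14\bigl(x(\delta(A))+x(\delta(B))\bigr)$.
The other edges inside $S$ have weight $|A|-\frac12z(A)$. Since $|S|=|A|+|B|$, we get
\begin{equation}\label{eq:slack}
\slack(S)\ \ge\ \tfrac12|B\setminus A|+\tfrac12z(A)+\tfrac14x(\delta(A))+\tfrac14x(\delta(B)).
\end{equation}
The last term is at least $\frac12$. So is the third term if $A\ne\emptyset$, and the first term if $A=\emptyset$.
This shows $\slack(S)\ge1$.

Using $|B\setminus A|\ge\frac12z(B\setminus A)$ in \eqref{eq:slack}, we also obtain
\[
\slack(S)\ \ge\ \tfrac14\bigl(z(A)+x(\delta(A))\bigr)+\tfrac14\bigl(z(B)+x(\delta(B))\bigr).
\]
For every $X\subseteq V$ we have $z(X)+x(\delta(X))\ge2z(X)$. We also have $z(X)+x(\delta(X))\ge2x(s,X)$, because
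\[
z(X)\ =\ z(V)-z(V\setminus X)\ \ge\ x(\delta(s))-x(\delta(V\setminus X))\ =\ 2x(s,X)-x(\delta(X)).
\]
Applying these two inequalities to $A$ and $B$ completes the proof of \eqref{eq:goal}.
\end{proof}

\subsection{From forests to paths}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The intersection of two matroid polytopes is the convex hull of the common independent sets \cite{Edmonds}.
So by Lemma~\ref{lem:polytope} there is a random common independent set $F$ of $M_1$ and $M_2$
that contains each edge $e$ with probability $y_e$.
Such a distribution can be computed in polynomial time \cite{GLS}.

The internal edges have total weight
\[
\bigl(|V|-\tfrac12x(\delta(s))\bigr)+\bigl(|V|-\tfrac12z(V)\bigr)\ =\ |U|-x(\delta(s)).
\]
The source edges have total weight $x(\delta(s))$, and so do the sink edges.
Thus the forest that $F$ induces on $U\cup\{s\}$ has $|U|$ edges in expectation.
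It never has more, so it is a spanning tree with probability $1$. The same holds for $U\cup\{s'\}$.
Consequently, every connected component $K$ of the forest that $F$ induces on $U$ is incident to
exactly one source edge and exactly one sink edge of $F$.

Let $\{w,s'\}$ be this sink edge and $i$ its label, and let $T$ be the tree that consists of $K$ and its source edge.
Doubling all edges of $T$ outside its $s$-$w$-path yields a walk from $s$ to $w$ that visits all vertices of $T$.
Replace the copies by their customers and shortcut this walk to a path $P_i$, keeping its last vertex.
The $s$-$w$-path in $T$ has length at least $h(t(P_i))$, so
\[
c(P_i)+h(t(P_i))\ \le\ 2c(T).
\]
Different components have different labels. If a label $i$ does not occur in $F$, let $P_i$ be trivial.

The paths visit all customers, and the expected total cost of the trees $T$ is $c(y)=L$. This gives \eqref{eq:cover}.
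Finally, $P_i$ ends at $v$ if and only if $F$ contains one of the two sink edges with label $i$ at the copies of $v$.
These two events are disjoint, and each has probability $\frac12z_i(v)$.
\end{proof}

\section{Final result}\label{sec:final}

It remains to prove Theorem~\ref{thm:split}.
We add the bounds of Lemmas~\ref{lem:one}, \ref{lem:two}, \ref{lem:three}, and \ref{lem:four}
with the weights $5$, $8$, $5$, and $1$. Define
\[
N\ :=\ \tfrac{37}4-\Bigl(5(1-2u)+8(\tfrac12-2\sigma)+5b+\mu+\kappa\Bigr).
\]
Since $I(1)=R$, the weighted sum reads
\begin{equation}\label{eq:sum}
19\cdot\SPL\ \le\ 38L+4\Delta+\tfrac{37}4R-I(N)+J(5b+2).
\end{equation}

\begin{lemma}\label{lem:pointwise}
For every load $\lambda\ge0$ we have $N\ge0$ and $\frac12N+5b\le5$.
\end{lemma}

\begin{proof}
First let $u<\frac12$. Then $r=u$ and $b=2u$, and $N=(\frac14-\mu)+(16\sigma-\kappa)$.
Both terms are nonnegative, because $\kappa\le\min\{16u,2(1-2u)\}=16\sigma$.
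If $u\ge\frac18$, both terms vanish, and $5b\le5$.
If $u<\frac18$, then $N\le\frac94$ and $5b\le\frac54$.

Now let $u\ge\frac12$. Then $u=\frac12+r$, $b=1-2r$, and $\mu=\frac14$, so $N=20r+16\sigma-\kappa$.
We have $-\frac r4\le\sigma\le0$ and $0\le\kappa\le16r$.
Hence $0\le N\le20r$, and $\frac12N+5b\le10r+5(1-2r)=5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Since $N\ge0$, inequality \eqref{eq:fall} gives $-I(N)\le J(\frac12N)$.
By Lemma~\ref{lem:pointwise} and \eqref{eq:moments}, the last two terms of \eqref{eq:sum} thus sum to at most $J(7)\le14\Delta$.
Substituting $R=L-\Delta$ and multiplying by $4$ yields
\begin{equation}\label{eq:new}
76\cdot\SPL\ \le\ 189L+35\Delta.
\end{equation}
For large $\Delta$ we use the classical bound.
Since $x$ has value at least $2$ on every cut, there is a tour through all customers of length at most $\frac32L$ \cite{Wolsey}.
Lemma~\ref{lem:cut} with $\pi=1$ gives
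\begin{equation}\label{eq:old}
\SPL\ \le\ \tfrac32L+R\ =\ \tfrac52L-\Delta.
\end{equation}
Adding $35$ times \eqref{eq:old} to \eqref{eq:new}, we obtain $111\cdot\SPL\le\frac{553}2L$,
that is, $\SPL\le(\frac52-\frac1{111})L$.

Finally, suppose that all original demands equal $\frac1k$.
A splittable solution assigns the customers fractionally to tours that visit them, with at most $k$ customers per tour.
By the integrality of bipartite flows there is an integral assignment with the same properties.
So the same tours form a solution to the unit-demand instance.
\end{proof}

\section{Comments on lower bounds}\label{sec:lower}

The integrality ratio of \eqref{eq:lp} is at least $2$, even for unit demands.
Place $k+1$ customers of demand $\frac1k$ at one point at distance $1$ from the depot.
Two vehicles are needed, so every solution costs at least $4$.
Setting $x_{\{s,v\}}=\frac2k$ and $x_{\{v,w\}}=\frac1k(2-\frac2k)$ for all distinct $v,w\in V$
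gives a feasible LP solution of cost $2+\frac2k$.

One might hope to match this by proving the inequality of Zhao and Xiao \cite{ZX} relative to the LP,
that is, by finding a traveling salesman tour of length at most $2L-R$.
The familiar example for $\beta\ge\frac43$ rules this out.
Join $s$ to three customers $t_1,t_2,t_3$ of demand $\frac12$ by three paths that share only $s$.
Each path has $m\ge3$ edges of length $1$, and its inner vertices are customers of demand $0$.
Join $t_1,t_2,t_3$ by a triangle of length $0$, and take shortest-path distances.
The vector with value $1$ on the paths and $\frac12$ on the triangle is feasible, and $L=R=3m$.

Now contract the triangle and consider a closed walk through all vertices of this graph.
On each path, the multiplicities of all edges have the same parity.
The degree of $s$ is even, so on at least one path they are even, and there all edges but at most one are used at least twice.
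Hence the walk has length at least $4m-2>2L-R$.
In particular, no bound below $\frac73$ can be proved by adding $R$ to the length of a traveling salesman tour.
Whether the integrality ratio is exactly $2$ remains open.

\end{document}
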